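\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\Em}{\mathcal{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\Minv}{\mathcal{M}_{\rm inv}}

\begin{document}

\title[Optimal speed of generic points]
{The optimal speed of generic points and of Banach valued Birkhoff
averages in systems of specification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 37B40; Secondary: 37A30, 37D20, 46B09}
\keywords{Generic points, Specification, Topological entropy,
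Speed of convergence, Wasserstein distance}

\begin{abstract}
Under specification, the generic points of any invariant measure $\mu$
are known to have topological entropy $h_\mu$. We prove that this entropy
is already carried by points whose empirical measures converge at a speed
independent of $\mu$, and we find the best exponent of this speed in the
Wasserstein distance. On every mixing hyperbolic system of upper box
dimension $b$ the best exponent is $1/\max(2,b)$, as for independent
samples. We also find the critical size of the deviations of Birkhoff sums
of functions with the Bowen property. It is $\sqrt n$ for countable
families of real functions, and $(n/\log n)^{p/(2p-1)}$ in an infinite
dimensional Banach space whose best type is $p$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper $T$ is a continuous self-map of a compact metric space
$(X,d)$, normalized to have diameter at most $1$. Subsets of $X$ are
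measured by Bowen's topological entropy $\htop$, whose definition is
recalled in Section~2. We write $\Minv$ for the set of invariant Borel
probability measures and $h_\mu$ for the entropy of $\mu\in\Minv$.

We start with the basic notions. The empirical measures of a point $x$ and
the set of \emph{generic points} of $\mu\in\Minv$ are
$$
 \Em_n(x)=\frac1n\sum_{j=0}^{n-1}\delta_{T^jx},\qquad
 G_\mu=\{x\in X:\Em_n(x)\to\mu\ \text{weakly}\}.
$$
One always has $\htop(G_\mu)\le h_\mu$ (Bowen \cite{Bowen73}). The system
is called \emph{saturated} when equality holds for every $\mu\in\Minv$.

The system has the \emph{specification property} if to each $\e>0$
corresponds an integer $m\ge1$ as follows. Given points $x_1,\dots,x_k$ and
integers $0\le s_1\le t_1<\dots<s_k\le t_k$ with $s_{i+1}-t_i\ge m$, some
$y\in X$ satisfies
$$
 d(T^{s_i+j}y,T^jx_i)<\e\qquad(1\le i\le k,\ 0\le j\le t_i-s_i).
$$
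The least such $m$ is denoted by $m(\e)$.

Fan, Liao and Peyri\`ere \cite[Theorem 1.1]{FLP} proved that specification
implies saturatedness. Pfister and Sullivan \cite{PS} obtained this
independently, under the weaker almost product property. The result has
since been extended to non-uniform and singular systems
\cite{LLST,ZC,HTWZ} and to other notions of entropy \cite{HTZ}. These
theorems do not say how fast $\Em_n(x)$ can approach $\mu$. The ergodic
theorem does not help, because it has no general speed \cite{Krengel} and
because $\mu(G_\mu)=0$ when $\mu$ is not ergodic. The closest quantitative
work we know is that of Fan and Schmeling \cite{FS}. For one H\"older
function on a subshift of finite type and its mean under a Gibbs measure,
they found sets of large dimension on which the Birkhoff averages converge
abnormally fast.

We ask for the best speed at which saturatedness holds for \emph{all}
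invariant measures. We use the Wasserstein distance
$$
 W(\nu,\mu)=\sup\Big\{\int f\,d\nu-\int f\,d\mu:\ {\rm Lip}(f)\le1\Big\}.
$$
Let $M(\e)$ be the least cardinality of a Borel partition of $X$ into sets
of diameter at most $\e$, and put
$$
 a=\limsup_{\e\to0}\frac{\log m(\e)}{\log(1/\e)},\qquad
 b=\limsup_{\e\to0}\frac{\log M(\e)}{\log(1/\e)}.
$$
Thus $b$ is the upper box dimension of $X$. Our first result strengthens
\cite[Theorem 1.1]{FLP} under the same hypothesis.

\begin{theorem}\label{main}
{\rm (a)} If $(X,T)$ has the specification property, there is a sequence
$r_n\to0$ such that, for every $\mu\in\Minv$, the compact set
$$
 \{x\in X:\ W(\Em_n(x),\mu)\le r_n\ \text{for all } n\ge1\}\subset G_\mu
$$
is non-empty and has topological entropy $h_\mu$.

{\rm (b)} If moreover $a$ and $b$ are finite, one can take
$r_n=Cn^{-\gamma}$, with $C$ independent of $\mu$, for any
$$
 0<\gamma<\gamma^*:=\frac1{1+a+\max(1,b)}.
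$$

{\rm (c)} For all $a\ge0$ and $b>0$ there are a system of specification
with these exponents and a measure $\mu\in\Minv$ with $h_\mu>0$ such that
no point satisfies $W(\Em_n(x),\mu)=O(n^{-\gamma})$ with
$\gamma>\gamma^*$.
\end{theorem}

Hyperbolicity allows a higher speed. We call $(X,T)$ \emph{mixing
hyperbolic} if it is topologically mixing, has more than one point, and is
one of the following:
\begin{itemize}
\item a one-sided or two-sided subshift of finite type, with a metric
$\theta^{\min\{|j|:\,x_j\ne y_j\}}$, $0<\theta<1$;
\item a locally maximal hyperbolic set of a $C^1$ diffeomorphism, or a
locally maximal expanding repeller of a $C^1$ map, with a Riemannian
distance.
\end{itemize}

\begin{theorem}\label{hyp}
Let $(X,T)$ be mixing hyperbolic.

{\rm (a)} Suppose that $M(\e)=O(\e^{-\beta})$, and put
$$
 r_n=n^{-1/2}\ \ (\beta<2),\qquad r_n=n^{-1/2}\log n\ \ (\beta=2),\qquad
 r_n=n^{-1/\beta}\ \ (\beta>2).
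$$
For every $\mu\in\Minv$, the set $\{x:W(\Em_n(x),\mu)=O(r_n)\}$ is
non-empty and has topological entropy $h_\mu$.

{\rm (b)} For some $\mu\in\Minv$, no point satisfies
$W(\Em_n(x),\mu)=o(n^{-1/2})$. If $b>2$, then for some $\mu\in\Minv$ no
point satisfies $W(\Em_n(x),\mu)=O(n^{-\gamma})$ with $\gamma>1/b$.
\end{theorem}

So the best exponent of each mixing hyperbolic system is $1/\max(2,b)$.
The speeds in (a) are the classical ones for independent samples
\cite{Dudley,FG}, although $\mu$ is not even assumed ergodic. For a
subshift of finite type we may take $\beta=b$. Its measure of maximal
entropy gives mass $O(\e^b)$ to $\e$-balls, so it is at distance at least
$cn^{-1/b}$ from every measure with $n$ atoms. Hence for these subshifts,
when $b\ne2$, the speed in (a) is optimal up to a constant factor.

Next we consider Banach valued Birkhoff averages, the second subject of
\cite{FLP}. Let $\BB$ be a real Banach space and let $\Phi:X\to\BB$ be
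norm continuous. Put $S_n\Phi=\sum_{j<n}\Phi\circ T^j$,
$A_n\Phi=S_n\Phi/n$, $d_n(x,y)=\max_{j<n}d(T^jx,T^jy)$ and
$$
 V_n(\Phi,\e)=\sup\{\|S_n\Phi(x)-S_n\Phi(y)\|:\ d_n(x,y)\le\e\}.
$$
We call $\Phi$ a \emph{Bowen function} if $\sup_nV_n(\Phi,\e)<\infty$ for
some $\e>0$ (see \cite{Bowen74}). H\"older functions on subshifts and on
hyperbolic sets are examples. The space $\BB$ has \emph{type}
$p\in[1,2]$ if $\EE\|\sum\chi_iv_i\|\le C(\sum\|v_i\|^p)^{1/p}$ for all
finite families $(v_i)$, the $\chi_i$ being independent random signs.
Every space has type $1$, and $L^r$ has type $\min(r,2)$ for
$1\le r<\infty$. Set
$$
 R^{(p)}_n=(n/\log n)^{p/(2p-1)}.
$$

\begin{theorem}\label{banach}
Let $(X,T)$ have the specification property, let $\mu\in\Minv$, and let
$(R_n)$ be a positive sequence. Each of the following sets is non-empty
and has topological entropy $h_\mu$.

{\rm (a)} The set of $x\in G_\mu$ such that
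$S_nf_i(x)-n\int f_i\,d\mu=o(R_n)$ for every $i$, where $f_1,f_2,\dots$
are real Bowen functions and $R_n/\sqrt n\to\infty$.

{\rm (b)} The set of $x\in G_\mu$ such that
$\|S_n\Phi(x)-n\int\Phi\,d\mu\|=o(R_n)$, where $\Phi$ is a Bowen function
with values in a space of type $p$ and $R_n/R_n^{(p)}\to\infty$.
\end{theorem}

Both thresholds are optimal, including the logarithm.

\begin{theorem}\label{sharp}
{\rm (a)} There are a system of specification, $\mu\in\Minv$ and two real
Bowen functions $f_1,f_2$ such that every $x\in G_\mu$ satisfies
$$
 \frac1{\sqrt n}\max_{t\le n}\max_{i=1,2}
 \Big|S_tf_i(x)-t\int f_i\,d\mu\Big|\longrightarrow\infty .
$$

{\rm (b)} Let $\BB$ be infinite dimensional, let $p$ be the supremum of
its types, and suppose that $\liminf R_n/R_n^{(p)}=0$. On the full shift
with three symbols there are $\mu\in\Minv$ and a Bowen function
$\Phi:X\to\BB$ such that no point satisfies
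$\|S_n\Phi(x)-n\int\Phi\,d\mu\|=O(R_n)$.
\end{theorem}

For instance, the critical speed of Hilbert valued averages is
$(n\log^2n)^{-1/3}$. As an application we get a variational principle like
that of \cite[Theorem 1.2]{FLP}, now with a speed. It holds for every
attainable value $\alpha$, including those on the boundary.

\begin{corollary}\label{VP}
Let $(X,T)$, $\Phi$ and $(R_n)$ be as in Theorem~\ref{banach}\,{\rm(b)}.
If $\dim\BB<\infty$, it is enough that $R_n/\sqrt n\to\infty$. Whenever
$\mathcal M_\Phi(\alpha)=\{\mu\in\Minv:\int\Phi\,d\mu=\alpha\}$ is
non-empty,
$$
 \htop\{x:\|S_n\Phi(x)-n\alpha\|=o(R_n)\}
 =\sup_{\mu\in\mathcal M_\Phi(\alpha)}h_\mu .
$$
\end{corollary}

Three borderline questions are not settled here: the case
$\gamma=\gamma^*$ in Theorem~\ref{main}, the need for the logarithm when
$\beta=2$ in Theorem~\ref{hyp}, and the case $R_n\asymp R_n^{(p)}$ in
Theorem~\ref{banach}.

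As in \cite{FFW,TV,FLP}, we construct dynamical Moran sets. The difference
is in the choice of the orbit blocks. We draw $Q$ independent blocks with
law $\mu$, then select and reorder some of them by methods of discrepancy
theory. Any unbiased procedure of this kind costs at most $\log Q$ of
entropy per block, which is negligible for blocks much longer than
$\log Q$.

Section~2 contains the preliminaries. Section~3 proves parts (a) and (b)
of Theorem~\ref{main}, and Section~4 proves Theorem~\ref{hyp}\,(a).
Theorem~\ref{banach} and its corollary are proved in Section~5. The
examples which show optimality are in Section~6.

\section{Preliminary}

The letters $C,c$ denote positive constants which may change from line to
line.

\subsection{Topological entropy and Bowen's lemma}

Let $B_n(x,\e)$ be the open $d_n$-ball. For $Z\subset X$ put
$$
 H^s(Z,\e)=\lim_{n\to\infty}\ \inf\sum_ie^{-sn_i},
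$$
the infimum being over the countable covers of $Z$ by balls
$B_{n_i}(x_i,\e)$ with all $n_i\ge n$. Then
$\htop(Z)=\sup_{\e>0}\inf\{s\ge0:H^s(Z,\e)=0\}$. The next lemma gives all
the upper bounds on entropy in our theorems, so only the lower bounds need
proof.

\begin{lemma}[Bowen \cite{Bowen73}]\label{Bowen}
The set of points $x$ such that $(\Em_n(x))$ has a limit point of entropy
at most $t$ has topological entropy at most $t$.
\end{lemma}

\subsection{The Wasserstein norm}

For a finite signed measure $\nu$, let $\|\nu\|$ be the supremum of
$\int f\,d\nu$ over all $f$ with $|f|\le1$ and ${\rm Lip}(f)\le1$. Since
${\rm diam}\,X\le1$, we have $W(\nu,\mu)=\|\nu-\mu\|$. The map
$\bd:x\mapsto\delta_x$ into the completed normed space is $1$-Lipschitz,
and $A_n\bd=\Em_n$, $\int\bd\,d\mu=\mu$. If the cells of a partition $\cP$
have diameter at most $\e$, then
\begin{equation}\label{cells}
 \|\nu\|\le\e\,|\nu|(X)+\sum_{P\in\cP}|\nu(P)|.
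\end{equation}

Let $u_1,\dots,u_K$ be i.i.d.\ random probability vectors in
$\mathbb R^D$. The variance of each coordinate is at most its mean. So
Doob's inequality and the Cauchy--Schwarz inequality give
\begin{equation}\label{doob}
 \EE\max_{t\le K}\Big\|\sum_{i\le t}(u_i-\EE u_i)\Big\|_1\le2\sqrt{KD}.
\end{equation}
Consequently, if the points $Y_i$ are independent with law $\mu\in\Minv$,
then for all $L$ and $\e$
\begin{equation}\label{sample}
 \EE\max_{t\le K}\Big\|\sum_{i\le t}(\Em_L(Y_i)-\mu)\Big\|
 \le2K\e+2\sqrt{KM(\e)}.
\end{equation}

\subsection{Four lemmas about balancing vectors}

The methods of this subsection are classical in discrepancy theory; see
\cite{Mat}.

\begin{lemma}[Steinitz lemma, in the form of \cite{GS}]\label{steinitz}
In a $D$-dimensional normed space, finitely many vectors of norm at most
$1$ and of sum $0$ can be ordered so that all partial sums have norm at
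most $D$.
\end{lemma}

Let $Q$ be a power of $2$. A \emph{halving scheme} splits
$\{1,\dots,Q\}$ into a first and a second half of equal sizes, splits each
half in the same way, and so on down to singletons. This orders the
indices.

\begin{lemma}\label{halving}
Let $v_1,\dots,v_Q$ be vectors with mean $\bar v$. Suppose that, for each
set of size $K$ in a halving scheme, the sums of the $v_i$ over its two
halves differ by at most $\sigma(K)$ in norm. If $I$ is an initial segment
of a set of size $k$ in the scheme, then
$$
 \Big\|\sum_{i\in I}(v_i-\bar v)\Big\|
 \le\sum_{K=2,4,\dots,Q}\min(1,k/K)\,\sigma(K).
$$
\end{lemma}

\begin{proof}
For a set $B$ of the scheme with $\#B\ge2$, let $w_B$ be the sum over its
first half minus the sum over its second half. The mean over a half
differs from the mean over $B$ by $\pm w_B/\#B$. Hence
$v_i-\bar v=\sum_{B\ni i}\pm w_B/\#B$. When we sum over $i\in I$, the sets
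$B\subset I$ contribute $0$. For each $K$, at most one set of size $K$
meets $I$ without being contained in it, and it has at most $\min(k,K)$
elements in $I$.
\end{proof}

To split an even number of vectors into equal halves, we group them in
pairs and choose signs for the differences of the pairs. The next two
lemmas provide the signs. They use the linear algebra method of
\cite{BF} and the partial colouring method of \cite{Beck}.

\begin{lemma}\label{signW}
Suppose that $M(\e)=O(\e^{-\beta})$ with $\beta>1$. Let $\nu_i,\nu_i'$
$(i\le K)$ be signed measures of total variation at most $4$. There are
signs $\chi_i$ such that both $\|\sum\chi_i\nu_i\|$ and
$\|\sum\chi_i\nu'_i\|$ are at most $CK^{1-1/\beta}$.
\end{lemma}

\begin{proof}
We move $\chi$ in $[-1,1]^K$, starting from $0$. Suppose that $t\ge4$
coordinates lie in $(-1,1)$. Take a partition into at most $t/4$ cells of
diameter at most $Ct^{-1/\beta}$. Vary these $t$ coordinates while keeping
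the mass of each cell fixed in both sums. This imposes at most $t/2$
linear equations, so at an extreme point of the resulting polytope at most
$t/2$ coordinates lie in $(-1,1)$. By \eqref{cells}, moving there changes
each sum by at most $Ct^{1-1/\beta}$. Repeat until $t<4$, and round the
remaining coordinates. The errors are dominated by a geometric series.
\end{proof}

\begin{lemma}\label{signB}
Let $u_1,\dots,u_K$ lie in the unit ball of a $D$-dimensional normed
space, and $v_1,\dots,v_K$ in the unit ball of a space $\BB$ of type $2$.
There are signs such that $\|\sum\chi_iu_i\|\le CD\log(3K)$ and
$\|\sum\chi_iv_i\|\le C\sqrt K$, where $C$ depends only on $\BB$.
\end{lemma}

\begin{proof}
Suppose that $t\ge16D\log(3K)$ indices have no sign yet. At least
$2^{t-1}$ sign vectors on these indices satisfy
$\|\sum\chi_iv_i\|\le C\sqrt t$. The sums $\sum\chi_iu_i$ lie in a ball of
radius $K$, which is covered by $(3K)^D$ unit balls. Some unit ball
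therefore receives more than $2^te^{-t/8}$ of these sign vectors. By
Hoeffding's inequality a Hamming ball of radius $t/4$ has at most
$2^te^{-t/8}$ elements, so two of them differ in more than $t/4$ places.
Half of their difference gives signs to more than $t/4$ indices, with sums
of norms at most $1$ and $C\sqrt t$.

After $O(\log(3K))$ such steps, $t<16D\log(3K)$ indices remain. Give them
any signs with $\|\sum\chi_iv_i\|\le C\sqrt t$, and add up the errors.
\end{proof}

\section{Systems with specification are saturated at a uniform speed}

\subsection{Entropy of dynamical Moran sets}

An element $z=(z_0,\dots,z_{n-1})$ of $X^n$ is called a \emph{string}.
Strings are compared by the mean distance
$\bar d(z,z')=\frac1n\sum_jd(z_j,z'_j)$. A set of strings is
\emph{$\rho$-separated} if its mutual distances are at least $\rho$.

\begin{proposition}\label{moran}
Let $s,\rho>0$, let $n_j\ge1$ be integers, and put $t_j=n_1+\dots+n_j$.
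Let $\Sigma_j\subset X^{n_j}$ be finite and non-empty. Assume that for all
large $j$ the set $\Sigma_j$ is $\rho$-separated and
$\#\Sigma_j\ge e^{sn_j}$. Suppose that $Z\subset X$ contains, for each
$\xi\in\prod_j\Sigma_j$, a point $x(\xi)$ such that
\begin{equation}\label{trace}
 \bar d\big((T^ix(\xi))_{t_{j-1}\le i<t_j},\ \xi_j\big)\to0 .
\end{equation}
Then $\htop(Z)\ge s\liminf t_{j-1}/t_j$.
\end{proposition}

\begin{proof}
Give $\prod\Sigma_j$ the product of the uniform measures. Let $\Omega_J$
be the set of $\xi$ for which the distance in \eqref{trace} is less than
$\rho/4$ for all $j\ge J$. These sets increase to the whole product. Fix
$J$ so large that $\Omega_J$ has outer measure $c_0>0$ and the assumptions
on $\Sigma_j$ hold for $j\ge J$.

Let $0<\kappa<\liminf t_{j-1}/t_j$ and $t_{j-1}\le n<t_j$. Suppose that
$\xi,\xi'\in\Omega_J$ and that $x(\xi),x(\xi')$ lie in one ball
$B_n(y,\rho/4)$. Then $\bar d(\xi_i,\xi'_i)<\rho$, hence $\xi_i=\xi'_i$,
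for $J\le i<j$. So the $\xi\in\Omega_J$ with $x(\xi)$ in this ball lie in
a set of measure at most $e^{-s(t_{j-1}-t_{J-1})}$. For large $n$ this is
at most $e^{-s\kappa n}$. It follows that
$H^{s\kappa}(Z,\rho/4)\ge c_0$.
\end{proof}

\subsection{Box-counting of rearranged samples}

Fix $\mu\in\Minv$. A random tuple $\by=(y_1,\dots,y_k)\in X^k$ is said to
be \emph{$Q$-fair} if
\begin{equation}\label{fair}
 \frac1k\sum_{i=1}^k{\rm law}(y_i)=\mu
 \qquad\text{and}\qquad {\rm law}(\by)\le Q^k\mu^{\otimes k}.
\end{equation}
An independent sample is $1$-fair. Our main example is the following. Let
$k$ divide $Q$ and let $Y_1,\dots,Y_Q$ be independent with law $\mu$.
Distribute them into $Q/k$ ordered lists of length $k$ by any Borel rule,
and choose one list uniformly at random. Given the sample, each $Y_i$ is
chosen with probability $k/Q$. Moreover there are at most $Q^k$ lists of
distinct indices. Hence the chosen list is $Q$-fair. The rules used below
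are made Borel by taking the first of finitely many admissible choices.

The \emph{$L$-string} of $\by$ is the concatenation of the \emph{blocks}
$(y_i,Ty_i,\dots,T^{L-1}y_i)$, $1\le i\le k$. The next proposition plays
the role that Katok's entropy formula \cite{Katok} plays in \cite{FLP},
and its last step is borrowed from the proof of that formula.

\begin{proposition}\label{count}
Let $0<s<h_\mu$. There are $\rho,\eta\in(0,1)$ with the following
property. Let $\by\in X^k$ be $Q$-fair, let $\log(2Q)\le\eta L$, and let
$\cG\subset X^k$ be a Borel set with $\PP(\by\in\cG)\ge1-\eta$. Then the
$L$-strings of the elements of $\cG$ contain a $\rho$-separated set of
cardinality at least $e^{skL}$.
\end{proposition}

\begin{proof}
Choose a finite Borel partition $\cP$ and $\theta>0$ with
$h_\mu(T,\cP)>s+3\theta$. Take $\eta<\min(\theta,1/8)$ so small that
$2\eta\log\#\cP<\theta$ and that, for every $n$, a Hamming ball of radius
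$3\eta n$ in $\cP^n$ has at most $e^{\theta n}$ elements. Choose compact
subsets of the cells whose union $F$ satisfies $\mu(F)>1-\eta^2$. Let
$\zeta\in(0,1)$ be a lower bound for their mutual distances, and put
$\rho=\eta\zeta$.

Let $n=kL$, and let $w\in\cP^n$ be the name of the $L$-string of $\by$.
Write $\cP_L=\bigvee_{j<L}T^{-j}\cP$. By the second part of \eqref{fair},
the name made of $P_1,\dots,P_k\in\cP_L$ has probability at most
$Q^k\prod_i\mu(P_i)$. Take logarithms and use the first part of
\eqref{fair}. The Shannon entropy of $w$ then satisfies
$$
 H(w)\ge kH_\mu(\cP_L)-k\log Q\ge n(s+3\theta)-k\log Q .
$$

By \eqref{fair} and invariance, the expected number of terms of the string
outside $F$ is at most $\eta^2n$. So, with probability at least $1-2\eta$,
we have $\by\in\cG$ and at most $\eta n$ terms lie outside $F$. If $N$
names occur on this event, then
$$
 H(w)\le\log2+\log N+2\eta n\log\#\cP .
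$$
Since $\log2+k\log Q\le\eta n$, we get $N\ge e^{n(s+\theta)}$. Select
greedily at least $e^{sn}$ of these names which differ pairwise in more
than $3\eta n$ places. For each of them take one string occurring on the
above event. Two such strings lie in $F$, and in different cells, at more
than $\eta n$ common places. Their distance is thus at least $\rho$.
\end{proof}

\subsection{Gluing the blocks}

For a continuous Banach valued function $\Phi$ and $\by\in X^k$, put
$$
 \Delta_L(\Phi,\by)=\max_{t\le k}
 \Big\|\sum_{i\le t}\Big(S_L\Phi(y_i)-L\int\Phi\,d\mu\Big)\Big\|.
$$
Assume the specification property. Suppose that for each integer
$q\ge q_0$ we are given a factorization $2^q=k_qL_q$, a $Q_q$-fair tuple
$\by^q\in X^{k_q}$, and a power $\e_q$ of $1/2$. We require that
\begin{equation}\label{data}
 \e_q\downarrow0,\qquad m_q:=m(\e_q)=o(L_q),\qquad \log(2Q_q)=o(L_q),
\end{equation}
where $(\e_q)$ need not decrease strictly. Define
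$$
 e_q(\Phi)=\EE\,\Delta_{L_q}(\Phi,\by^q)+k_qV_{L_q}(\Phi,2\e_q)
 +2\|\Phi\|_\infty(k_qm_q+L_q).
$$
Note that $k_qV_{L_q}(\bd,2\e_q)\le2^{q+1}\e_q$.

\begin{proposition}\label{glue}
Let $\Phi_1,\Phi_2,\dots$ be continuous Banach valued functions, and let
$1\le\omega_q\to\infty$. The set $Z$ of points $x$ such that
$$
 \Big\|S_n\Phi_i(x)-n\int\Phi_i\,d\mu\Big\|
 \le2^{i+1}\omega_q\sum_{j=q_0}^qe_j(\Phi_i)
 \qquad(i\ge1,\ q\ge q_0,\ n\le2^q)
$$
is non-empty, and $\htop(Z)\ge h_\mu$.
\end{proposition}

\begin{proof}
Put $N_q=\lfloor\inf_{j\ge q}\sqrt{\omega_j}\rfloor$. Let $\cG_q$ be the
set of $\by\in X^{k_q}$ such that
$$
 \Delta_{L_q}(\Phi_i,\by)\le2^{i+1}N_q\,\EE\,\Delta_{L_q}(\Phi_i,\by^q)
 \qquad\text{for all } i.
$$
By Markov's inequality, $\PP(\by^q\in\cG_q)\ge1-1/(2N_q)$. In particular
$\cG_q\neq\emptyset$.

Divide time into $N_{q_0}$ stages of level $q_0$, then $N_{q_0+1}$ stages
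of level $q_0+1$, and so on. A stage of level $q$ consists of $k_q$
intervals of length $L_q$, each preceded by a gap of length $m_q$. For
each such stage choose any tuple in $\cG_q$, and assign its blocks to
these intervals.

We claim that some point $x$ follows each block of level $q$ within
$2\e_q$. Group the blocks according to the value of $\e_q$. The groups are
finite and consecutive. For each group in turn, specification gives a
point which follows, within the corresponding $\e_q$, both the blocks of
this group and the orbit of the previous point up to the end of the
previous group. The distinct values of $\e_q$ decrease by factors at least
$2$, so any limit point $x$ has the claimed property.

If $n\le2^q$, then $[0,n)$ meets only stages of levels $j\le q$. Its
intersection with such a stage consists of some initial complete blocks,
at most $k_jm_j$ times in gaps, and at most one incomplete block. So the
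stage contributes at most $2^{i+1}N_je_j(\Phi_i)$ to the deviation of
$S_n\Phi_i(x)$. There are $N_j$ stages of level $j$, and
$N_j^2\le\omega_q$. Hence $x\in Z$.

Let $0<s'<s<h_\mu$. For large $q$, Proposition~\ref{count} gives at least
$e^{s2^q}$ tuples in $\cG_q$ with $\rho$-separated strings. Fill the gaps
with one arbitrarily chosen point of $X$. The resulting strings have
length $(1+o(1))2^q$, they are $\rho/2$-separated, and \eqref{trace}
holds. A stage of level $q>q_0$ starts after time $N_{q-1}2^{q-1}$, so
$t_{j-1}/t_j\to1$. Proposition~\ref{moran} yields $\htop(Z)\ge s'$.
\end{proof}

\subsection{Proof of Theorem \ref{main} (a) and (b)}

We apply Proposition~\ref{glue} to the single function $\Phi_1=\bd$.

(a) Take $k_q=2^{\lfloor q/2\rfloor}$, let $\by^q$ be an independent
sample, and let $\e_q\to0$ so slowly that \eqref{data} holds. By
\eqref{sample},
$$
 2^{-q}e_q(\bd)\le\inf_{\e>0}\Big(2\e+2\sqrt{M(\e)/k_q}\Big)
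 +2\e_q+\frac{2m_q}{L_q}+\frac2{k_q}=:\theta_q .
$$
The sequence $\theta_q$ tends to $0$ and does not depend on $\mu$. Choose
$\omega_q\to\infty$ with $\omega_q\sum_{j\le q}2^j\theta_j=o(2^q)$. Then
take $r_n=4n^{-1}\omega_q\sum_{j\le q}2^j\theta_j$, where $q\ge q_0$ is
least with $n\le2^q$.

(b) Choose $a'>a$ and $\beta>\max(1,b)$ such that
$\gamma'=1/(1+a'+\beta)>\gamma$. With $n=2^q$, take powers of $2$ such
that
$$
 \e_q\asymp n^{-\gamma'},\qquad k_q\asymp n^{\beta\gamma'},\qquad
 L_q=n/k_q\asymp n^{(1+a')\gamma'},\qquad Q_q=k_q^3 .
$$
Then $m_q\le Cn^{a'\gamma'}$ and \eqref{data} holds. We drop the index
$q$. Draw $Y_1,\dots,Y_Q$ independently with law $\mu$.
Lemma~\ref{signW} gives a halving scheme for the measures $\Em_L(Y_i)$
with $\sigma(K)=CK^{1-1/\beta}$. Let $\by$ be a uniformly chosen set of
size $k$ of this scheme, with its order. It is $Q$-fair. By
Lemma~\ref{halving} and \eqref{sample},
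$$
 \EE\,\Delta_L(\bd,\by)\le
 CL\Big(k^{1-1/\beta}+k\e+k\sqrt{M(\e)/Q}\Big)\le Cn^{1-\gamma'} .
$$
The terms $n\e$, $km$ and $L$ are also $O(n^{1-\gamma'})$, and no constant
depends on $\mu$. With $\omega_q=q$, Proposition~\ref{glue} gives the
speed $Cn^{-\gamma'}\log(2n)=O(n^{-\gamma})$. \qed

\section{Hyperbolic systems}

In Section~3 each junction between two blocks costs a whole gap. In a
hyperbolic system its cost is only proportional to the size of the jump.
We shall therefore order the blocks so that most jumps are small, while
keeping all partial sums balanced.

\subsection{Shadowing with summable errors}

We use the following standard properties of mixing hyperbolic systems (see
\cite[\S6.4 and Chapter 18]{KH} for diffeomorphisms).
\begin{itemize}
\item[(H1)] $T$ is Lipschitz and onto, and has the specification and
shadowing properties.
\item[(H2)] There are $\e_0>0$ and $N\ge1$ such that
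$d_{2N+1}(x,y)\le\e_0$ implies
$d(T^Nx,T^Ny)\le\frac14\big(d(x,y)+d(T^{2N}x,T^{2N}y)\big)$.
\item[(H3)] For $u\ge1$, the map $T^u$ has at most $e^{Cu}$ fixed points.
If $d(T^ux,x)\le\e_0$, one of them is within $Cd(T^ux,x)$ of $x$.
\item[(H4)] There are successively finer partitions $\cP_j$ $(j\ge0)$ into
at most $CM(2^{-j})$ cells of diameter at most $C2^{-j}$, such that a ball
of radius $O(2^{-j})$ meets $O(1)$ cells of $\cP_j$.
\end{itemize}
For (H4) one takes cylinders, or dyadic cubes after embedding the manifold
in a Euclidean space. The next lemma is a variant of $\ell^1$-shadowing
(compare \cite{Pil}).

\begin{lemma}\label{shadow}
For every sequence $(z_j)_{j\ge0}$ in $X$ there is $x\in X$ such that
$$
 \sum_{j<n}d(T^jx,z_j)\le C\Big(1+\sum_{j<n}d(Tz_j,z_{j+1})\Big)
 \qquad(n\ge1).
$$
\end{lemma}

\begin{proof}
Fix a small $\zeta>0$. By specification there is $m$ such that any two
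points are joined by a $\zeta$-pseudo-orbit of exactly $m$ steps. On each
interval $[im,(i+1)m]$ containing a jump larger than $\zeta$, replace the
sequence by such a pseudo-orbit with the same endpoints. The number of
terms altered before time $n$ is bounded by an expression like the right
side of the lemma. So we may assume that all jumps are at most $\zeta$.

For small $\zeta$, shadowing gives $x$ with
$\tau_j:=d(T^jx,z_j)\le\e_0/2$ for all $j$. Let $j\ge N$. For $2N$ steps
the orbit of $z_{j-N}$ stays within
$$
 D_j=C\sum_{j-N\le i<j+N}d(Tz_i,z_{i+1})
$$
of the sequence, and $D_j\le\e_0/2$ if $\zeta$ is small. Applying (H2) to
$T^{j-N}x$ and $z_{j-N}$, we get
$\tau_j\le\frac14(\tau_{j-N}+\tau_{j+N})+2D_j$. Sum over $N\le j<n$ and
absorb $\frac12\sum_{j<n}\tau_j$ in the left side.
\end{proof}

\subsection{Splitting and closing}

Assume that $M(\e)=O(\e^{-\beta})$. If $\beta\le1$ we replace it by $3/2$,
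which does not change $r_n$. For $K\ge2$ put
$$
 \sigma(K)=K^{1-1/\beta},\qquad
 \sigma'(K)=\begin{cases}\sigma(K)&(\beta\le2),\\
 \sigma(K)(\log K)^{-1/\beta}&(\beta>2).\end{cases}
$$

\begin{lemma}\label{split}
Let $K$ be even and $\ell\ge\log K$. For $i\le K$, let $p_i,p'_i\in X$ and
let $\nu_i$ be a convex combination of measures of the form
$\Em_\ell(y)$. There are signs with $\sum\chi_i=0$ such that
$$
 \Big\|\sum\chi_i\nu_i\Big\|\le C\sigma'(K),\qquad
 \Big\|\sum\chi_i(\delta_{p'_i}-\delta_{p_i})\Big\|\le C\sigma(K).
$$
\end{lemma}

\begin{proof}
For $\beta\le2$, apply Lemma~\ref{signW} to differences of pairs. For
$\beta>2$, take independent random signs $\chi_{2i}$ and put
$\chi_{2i-1}=-\chi_{2i}$. Treating the two parities separately, it is
enough to bound the expected norms for independent signs.

Approximating a Lipschitz function on $\cP_0,\dots,\cP_J$ successively
gives
\begin{equation}\label{chain}
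 \|\nu\|\le C2^{-J}|\nu|(X)
 +C\sum_{j=0}^J2^{-j}\sum_{P\in\cP_j}|\nu(P)|.
\end{equation}
If $\nu=\sum\chi_i\lambda_i$ with probability measures $\lambda_i$, and
$\mathcal F\subset\cP_j$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
 \EE\sum_{P\in\mathcal F}|\nu(P)|\le
 \Big(K\,\#\mathcal F\max_{i,\ P\in\mathcal F}\lambda_i(P)\Big)^{1/2}.
\end{equation}
Taking $\mathcal F=\cP_j$ and $2^{J\beta}\asymp K$, we get the bound
$C\sigma(K)$ for Dirac masses.

For $\lambda_i=\nu_i$ take $J\ge1$ with $2^{J\beta}\asymp K\log K$, so
that $J\le C\ell$. Call $P\in\cP_j$ \emph{recurrent} if
$P\cap T^{-u}P\ne\emptyset$ for some $1\le u\le cj$. By (H3) and (H4),
there are at most $C2^j$ recurrent cells if $c$ is small. Two visits of an
orbit to any other cell are more than $cj$ apart. Such a cell therefore
has $\nu_i(P)\le C/(j+1)$ when $j\le J$. Apply \eqref{CS} to the two kinds
of cells:
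$$
 \EE\sum_{P\in\cP_j}|\nu(P)|\le C\big(K2^{j\beta}/(j+1)\big)^{1/2}.
$$
Since $\beta>2$, \eqref{chain} now gives
$$
 \EE\|\nu\|\le C2^{-J}\big(K+(K2^{J\beta}/J)^{1/2}\big)\le C\sigma'(K).
 \qedhere
$$
\end{proof}

The next lemma uses the patching of cycles of Gilmore and Gomory
\cite{GG}.

\begin{lemma}\label{close}
For any points $p_i,p'_i$ $(i\le K)$ there is a permutation $\pi$ with a
single cycle such that
$$
 \sum_id(p'_i,p_{\pi(i)})\le
 \Big\|\sum_i(\delta_{p'_i}-\delta_{p_i})\Big\|+CK^{1-1/\beta}.
$$
\end{lemma}

\begin{proof}
By the Kantorovich--Rubinstein theorem and Birkhoff's theorem on doubly
stochastic matrices, some permutation has cost equal to the norm on the
right. Among any $t\ge2$ points, two are within $Ct^{-1/\beta}$. Join
them, delete one, and repeat. This builds a spanning tree on the indices
whose edges $\{i,j\}$ satisfy $\sum d(p_i,p_j)\le CK^{1-1/\beta}$.

Go through these edges. If $i$ and $j$ lie in different cycles of the
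current $\pi$, replace $\pi$ by $(i\,j)\circ\pi$. This merges the two
cycles and adds at most $2d(p_i,p_j)$ to the cost. At the end one cycle
remains.
\end{proof}

\subsection{Proof of Theorem \ref{hyp} (a)}

Put $R_n=nr_n$.

\begin{proposition}\label{strings}
Let $\mu\in\Minv$ and $0<s<h_\mu$. There are $\rho,C>0$ such that, for all
large $n=4^q$, the strings $z\in X^n$ satisfying
\begin{equation}\label{good}
 \sum_{j<n-1}d(Tz_j,z_{j+1})\le CR_n,\qquad
 \max_{t\le n}\Big\|\sum_{j<t}\delta_{z_j}-t\mu\Big\|\le CR_n
\end{equation}
contain a $\rho$-separated set of cardinality at least $e^{sn}$. Such
strings also exist when $h_\mu=0$.
\end{proposition}

\begin{proof}
Take $\rho,\eta$ from Proposition~\ref{count}; if $h_\mu=0$, put
$\eta=1/2$. Let $Q$ be the least power of $2$ exceeding $n^{\beta+2}$, let
$\ell$ be the least power of $2$ exceeding $\eta^{-1}\log(2Q)$, and let
$k=n/\ell$. Constants may depend on $\eta$. Since $\ell\asymp\log n$, in
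each of the three cases for $\beta$ we have
\begin{equation}\label{top}
 \sqrt n+\sigma(k)+\ell\sigma'(k)\le CR_n .
\end{equation}
Define the \emph{cost} of a list $(y_1,\dots,y_u)$ as
$\sum_id(T^\ell y_i,y_{i+1})$, where $y_{u+1}=y_1$. Its \emph{duration} is
$u\ell$, and its \emph{occupation measure} is $\ell\sum_i\Em_\ell(y_i)$.

\emph{Selection.} Draw $Y_1,\dots,Y_Q$ independently with law $\mu$. Use
\eqref{sample} with $\e=1/n$. With probability $1-O(n^{-1/2})$, the sample
means of $\Em_\ell(Y_i)$, of $\delta_{Y_i}$ and of $\delta_{T^\ell Y_i}$
are all within $n^{-1/2}$ of $\mu$. Call this event $\Omega$.

Build a halving scheme by Lemma~\ref{split}, with $\nu_i=\Em_\ell(Y_i)$,
$p_i=Y_i$ and $p'_i=T^\ell Y_i$. Choose uniformly one of its sets of size
$k$, and call its points $y_1,\dots,y_k$. On $\Omega$,
Lemma~\ref{halving} and \eqref{top} give
\begin{equation}\label{total}
 \Big\|\ell\sum_i\Em_\ell(y_i)-n\mu\Big\|\le CR_n,\qquad
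 \Big\|\sum_i(\delta_{T^\ell y_i}-\delta_{y_i})\Big\|\le CR_n .
\end{equation}
Order these points by Lemma~\ref{close}. On $\Omega$, the resulting list
has cost at most $CR_n$.

\emph{Rearrangement.} We perform steps $j=0,\dots,q-1$. Before step $j$
there are $2^j$ lists, each of duration $n2^{-j}$. Put
$$
 L_j=\max(\ell,2^j),\qquad K_j=n2^{-j}/L_j .
$$
For large $n$, the number $K_j$ is a power of $2$ and
$2\le K_j\le n4^{-j}$. Cut each list into $K_j$ consecutive pieces of
duration $L_j$. Let $L_j\nu_i$ be the occupation measure of the $i$th
piece and $p_i$ its first point. Put $p'_i=p_{i+1}$ cyclically, so that
$\sum_i(\delta_{p'_i}-\delta_{p_i})=0$.

Divide the pieces into two equal families by Lemma~\ref{split}. In each
family the sum of the $\delta_{p'_i}-\delta_{p_i}$ has norm at most
$C\sigma(K_j)$. Concatenate the pieces of each family in the cyclic order
given by Lemma~\ref{close}. The jump which leaves the $i$th piece grows by
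at most $d(p'_i,p_{\pi(i)})$. So the total cost of the two new lists
exceeds the cost of the old one by at most $C\sigma(K_j)$. Their
occupation measures differ by at most $CL_j\sigma'(K_j)$.

After the last step there are $\sqrt n$ lists of duration $\sqrt n$.
Concatenate them in the order of the successive divisions, and call the
result $\by$. This tuple is $Q$-fair.

\emph{Estimates.} We show that on $\Omega$ the $\ell$-string of $\by$
satisfies \eqref{good}. First,
\begin{equation}\label{sum}
 \sum_{j<q}2^j\sigma(n4^{-j})
 =n^{1-1/\beta}\sum_{j<q}2^{j(2/\beta-1)}\le CR_n .
\end{equation}
Up to a constant, this bounds the total cost added by the rearrangement.
The final concatenation adds at most $\sqrt n$. This proves the first part
of \eqref{good}.

Next, $\sum_jL_j\sigma'(K_j)\le CR_n$. Indeed, the terms with $L_j=2^j$
are bounded by those of \eqref{sum}. The other terms are
$\ell\sigma'(k2^{-j})$, and their sum is at most $C\ell\sigma'(k)$.
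Complete the successive divisions to a halving scheme by repeatedly
cutting the final lists in the middle. For these last cuts, bound the
difference of the occupation measures by the duration. Then
Lemma~\ref{halving} and \eqref{total} give the second part of
\eqref{good} when $\ell$ divides $t$. An incomplete block adds at most
$2\ell$.

Since $\PP(\Omega)\to1$, Proposition~\ref{count} completes the proof.
\end{proof}

To prove the theorem, fix an integer $B$. For $q=q_0,q_0+1,\dots$, choose
any $B$ strings of length $4^q$ from the set given by
Proposition~\ref{strings}. Concatenate all of them into a sequence
$(z_j)$. Since $R_{4^q}$ grows geometrically,
$$
 \sum_{j<n}d(Tz_j,z_{j+1})=O(R_n),\qquad
 \Big\|\sum_{j<n}\delta_{z_j}-n\mu\Big\|=O(R_n).
$$
Lemma~\ref{shadow} gives $x$ with $\sum_{j<n}d(T^jx,z_j)=O(R_n)$. Hence
$W(\Em_n(x),\mu)=O(r_n)$. Each string occupies at least a fixed proportion
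of the time up to its end, and $R_n=o(n)$, so \eqref{trace} holds. By
Proposition~\ref{moran}, the set in the theorem has entropy at least
$sB/(B+4)$. Let $B\to\infty$ and $s\to h_\mu$. \qed

\section{Banach valued averages and variational principle}

We prove Theorem~\ref{banach}. Write $R_n^*=\sqrt n$ in case (a) and
$R^*_n=R_n^{(p)}$ in case (b). The sequence
$$
 \lambda_q=\min\Big(q,\ \inf_{n>2^{q-1}}R_n/R_n^*\Big)
$$
is non-decreasing and unbounded. Let $\e_q\to0$ so slowly that
$m_q=O(\lambda_q^{1/2})$. We shall construct fair tuples which satisfy
\eqref{data} and
\begin{equation}\label{goal}
 e_q(\bd)=o(2^q),\qquad e_q(\Phi)=O\big(\lambda_q^{1/2}R^*_{2^q}\big),
\end{equation}
where in case (a) $\Phi$ stands for each of the $f_i$.

This is enough. Choose $\omega_q\to\infty$ with
$\omega_q=O(\lambda_q^{1/4})$ and $\omega_q\sum_{j\le q}e_j(\bd)=o(2^q)$.
Apply Proposition~\ref{glue} to $\bd$ and the given functions. The points
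of $Z$ are generic for $\mu$. For $2^{q-1}<n\le2^q$, their deviations are
$O(\lambda_q^{3/4}R_n^*)=o(R_n)$.

In both cases we shall have $k_q\asymp R^*_{2^q}$ and $L_q=O(k_q)$. By the
Bowen property, $V_{L_q}(\Phi,2\e_q)$ is bounded. So only the terms
$\EE\Delta$ in \eqref{goal} need to be estimated. We drop the index $q$
where no confusion can arise.

\subsection{Countably many real functions}

We may assume that $|f_i|\le1$. Take $k=2^{\lfloor q/2\rfloor}$ and
$Q=k^2$. Let $j_q\to\infty$ so slowly that
$D:=j_q+M(1/j_q)=O(\lambda_q^{1/2})$. Define $\Psi:X\to\ell_\infty^D$ by
taking as coordinates $f_1,\dots,f_{j_q}$ and the indicators of the cells
of a minimal partition with diameters at most $1/j_q$.

Draw $Y_1,\dots,Y_Q$ independently with law $\mu$, and let $\bar v$ be the
mean of the vectors $v_i=A_L\Psi(Y_i)$. By Lemma~\ref{steinitz}, order the
sample so that all partial sums of the $v_i-\bar v$ have norm at most
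$2D$. Cut it into consecutive lists of length $k$, and let $\by$ be a
uniformly chosen list. Since
$\EE\|\bar v-\int\Psi\,d\mu\|\le\sqrt{D/Q}$, we have
$\EE\Delta_L(\Psi,\by)\le5DL$. Hence, using \eqref{cells},
$$
 \EE\Delta_L(f_i,\by)\le5DL\quad(i\le j_q),\qquad
 \EE\Delta_L(\bd,\by)\le2^{q+1}/j_q+5D^2L .
$$
This gives \eqref{goal}.

\subsection{Spaces of type $p$}

Let $k$ be the largest power of $2$ not exceeding $(2^q/q)^{p/(2p-1)}$.
Then $L\ge q$, so $m_q=o(L)$, and
\begin{equation}\label{balance}
 Lk^{1/p}/q\asymp k\asymp R^{(p)}_{2^q}.
\end{equation}

The logarithmic gain comes from the following decomposition. Let
$V=\sup_nV_n(\Phi,\e_0)<\infty$, and fix a finite partition $\cP^0$ with
diameters at most $\e_0$. Let $\kappa>0$ be small, depending on $p$, and
put $D=\lceil2^{\kappa q}\rceil$. Choose a power $\ell$ of $2$, with
$\ell\asymp q$ and $\ell\le q$, such that
$\cP=\bigvee_{j<\ell}T^{-j}\cP^0$ has at most $D$ cells. Note that $\ell$
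divides $L$.

Let $u(y)\in\ell_1(\cP)$ be the vector of frequencies with which the
points $T^{j\ell}y$, $0\le j<L/\ell$, visit the cells. Pick a point $x_P$
in each cell $P$, and put $\Lambda u=\sum_Pu_PA_\ell\Phi(x_P)$. The
function $S_\ell\Phi$ varies by at most $V$ on each cell. Therefore
\begin{equation}\label{decomp}
 A_L\Phi(y)=\Lambda u(y)+v(y)/\ell,\qquad
 \|\Lambda\|\le\|\Phi\|_\infty,\quad\|v(y)\|\le V .
\end{equation}
For independent $Y_i$ with law $\mu$, symmetrization, L\'evy's inequality
and the type inequality give
\begin{equation}\label{type}
 \EE\max_{t\le K}\Big\|\sum_{i\le t}\Big(v(Y_i)-\int v\,d\mu\Big)\Big\|
 \le CK^{1/p}.
\end{equation}

If $p<2$, let $\by$ be an independent sample, so that $Q=1$. By
\eqref{doob}, \eqref{decomp} and \eqref{type},
$$
 \EE\Delta_L(\Phi,\by)\le CL\big(\sqrt{kD}+k^{1/p}/q\big).
$$
For small $\kappa$ this is $O(k)$, by \eqref{balance}. Also
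$\EE\Delta_L(\bd,\by)=o(2^q)$ by \eqref{sample}.

If $p=2$, take $Q=k^2$; then $\log(2Q)=o(L)$. Let $\cP'$ be a partition
into at most $D$ cells whose diameters tend to $0$ as $q\to\infty$. Let
$\tilde u(y)\in\ell_1^{2D}$ consist of $u(y)$ and the numbers
$\Em_L(y)(P)$, $P\in\cP'$. Lemma~\ref{signB} gives one halving scheme for
$Y_1,\dots,Y_Q$ with $\sigma(K)=CDq$ for the vectors $\tilde u(Y_i)$ and
$\sigma(K)=C\sqrt K$ for the vectors $v(Y_i)$. Let $\by$ be a uniformly
chosen set of size $k$ of this scheme.

Apply Lemma~\ref{halving}, and use \eqref{doob} and \eqref{type} with
$K=Q$ for the sample means. The expected maximum of the centred partial
sums along $\by$ is then at most $CDq^2$ for $\tilde u$, and at most
$C\sqrt k$ for $v$. For small $\kappa$, \eqref{decomp} and
\eqref{balance} give
$$
 \EE\Delta_L(\Phi,\by)\le CL\big(Dq^2+\sqrt k/q\big)=O(k),
$$
and \eqref{cells} gives $\EE\Delta_L(\bd,\by)=o(2^q)$. This proves
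\eqref{goal}, and with it Theorem~\ref{banach}. \qed

\subsection{Proof of Corollary \ref{VP}}

For the lower bound, apply Theorem~\ref{banach} to each
$\mu\in\mathcal M_\Phi(\alpha)$, using the coordinates of $\Phi$ in the
finite dimensional case. For the upper bound, note that if
$A_n\Phi(x)\to\alpha$, then every limit point of $(\Em_n(x))$ lies in
$\mathcal M_\Phi(\alpha)$. So Lemma~\ref{Bowen} applies. \qed

\section{Examples: the speeds are optimal}

\subsection{A system with slow transitions}

We prove Theorem~\ref{main}\,(c) and Theorem~\ref{sharp}\,(a). Fix
$a\ge0$ and $b>0$. Let $\mathcal A$ be the set of all finite or infinite
binary words, and denote the empty word by $*$. For $w\ne w'$ put
$\varrho(w,w')=2^{-l/b}$, where $l$ is the length of the longest common
prefix. Then $\mathcal A$ is compact and has box dimension $b$.

Put $g_i=\max(i,\lceil2^{ai/b}\rceil)$ and $g_\infty=\infty$. Let $X$ be
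the set of sequences $(x_j)_{j\ge0}$ in $\mathcal A$ which obey the
following rule:
\begin{quote}
if two different non-empty symbols $w,w'$ are separated by exactly $u\ge0$
stars and nothing else, then $u\ge g_{\max(|w|,|w'|)}$.
\end{quote}
This set is closed and invariant under the shift $T$. Give it the metric
$$
 d(x,y)=\sup_j2^{1-2^j}\varrho(x_j,y_j).
$$

For small $\e$, let $i$ and $l$ be least with $2^{-i/b}<\e$ and
$2^{1-2^l}<\e$. Thus $l=O(\log\log(1/\e))$. Two points are $\e$-close if
their first $l$ symbols agree after truncation to length $i$. Truncating
all symbols preserves $X$, and truncated pieces can be joined by $g_i$ or
more stars. Hence specification holds, with $m(\e)\le g_i+l$. Conversely,
passing from a symbol of length at least $i$ to a different non-empty
symbol requires $g_i$ stars. So $m(\e)\ge g_i$, and the exponent of $m$ is
$a$.

Among the first $l$ symbols of a point, the non-empty ones are either all
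equal or all of length at most $l$. Therefore
$M(\e)\le2^{i+1+l}+2^{l(l+1)}$. The fixed points form an isometric copy of
$\mathcal A$. So the box dimension of $X$ is $b$.

Let $\mu$ be the law of the fixed point $(w,w,\dots)$, where $w$ is an
infinite word of independent fair digits. Let $f_1$ be the indicator of
$\{x_0=*\}$, and $f_2$ that of $\{x_0\text{ begins with }1\}$. These are
$1$-Lipschitz Bowen functions, with means $0$ and $1/2$.

\begin{lemma}\label{stars}
Let $i,R\ge1$ and $n\ge10R$ be integers. Suppose that $S_nf_1(x)\le R$,
that $|S_tf_2(x)-t/2|\le R$ for $t\le n$, and that $|x_j|<i$ for at most
$n/16$ indices $j<n$. Then $R^2\ge g_in/40$.
\end{lemma}

\begin{proof}
The interval $[0,n)$ contains at least $n/(20R)$ disjoint windows of
length $10R$. In each of them, $f_2$ takes each of its two values at least
$3R$ times. At most $n/(48R)$ windows contain $3R$ or more symbols shorter
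than $i$. Each of the others contains two different symbols of length at
least $i$, and so contains at least $g_i$ stars. There are at least
$n/(40R)$ such windows, and at most $R$ stars in all.
\end{proof}

If $x\in G_\mu$ and $i$ is fixed, the last hypothesis of the lemma holds
for large $n$, because $\{|x_0|<i\}$ is a clopen null set. The least
admissible $R$ is $o(n)$, so $\liminf R^2/n\ge g_i/40$. Letting
$i\to\infty$ proves Theorem~\ref{sharp}\,(a).

Now suppose that $W(\Em_n(x),\mu)=O(n^{-\gamma})$, where we may assume
$0<\gamma<1$. Let $R=\lceil Cn^{1-\gamma}\rceil$ bound $tW(\Em_t(x),\mu)$
for $t\le n$. Let $i$ be largest with $2^{-i/b}\ge16R/n$. For large $n$ we
have $2^i\asymp n^{b\gamma}$ and $g_i\ge cn^{a\gamma}$.

If a set $B$ depends only on the truncation of $x_0$ to length $i$, then
$2^{-i/b}1_B$ is $1$-Lipschitz. Hence $|\Em_n(x)(B)-\mu(B)|\le1/16$. This
has two consequences. First, Lemma~\ref{stars} applies, and gives
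$2(1-\gamma)\ge1+a\gamma$. Second, at least $\frac{15}{16}2^i$ words of
length $i$ occur as prefixes of $x_0,\dots,x_{n-1}$. This requires at
least $(\frac{15}{16}2^i-1)g_i$ stars, so $1-\gamma\ge(a+b)\gamma$.
Together these inequalities say that $\gamma\le\gamma^*$.

To obtain positive entropy, take the product with the full shift on two
symbols, metrized with the same weights $2^{1-2^j}$. Use the maximum
metric, and the product of $\mu$ with the fair Bernoulli measure. The
exponents $a,b$ do not change, and the projection onto $X$ is
$1$-Lipschitz. This proves Theorem~\ref{main}\,(c). \qed

\subsection{Proof of Theorem \ref{hyp} (b)}

Let $\mu$ be the average of the invariant measures of two different
periodic orbits. Take a Lipschitz function $f:X\to[0,1]$ equal to $0$ on
one orbit and to $1$ on the other. The function
$g=|f\circ T-f|+f(1-f)$ is Lipschitz and has mean $0$. Let the integer
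$R\ge1$ bound $|S_tf(x)-t/2|$ and $S_tg(x)$ for $t\le n$.

In a window of length $8R$, the average of $f$ lies in $[1/4,3/4]$. So in
this window $f$ either enters $[1/8,7/8]$ or jumps across it. In both
cases $g\ge1/10$ at some time. Hence
$R\ge\frac1{10}\lfloor n/(8R)\rfloor$, which excludes
$W(\Em_n(x),\mu)=o(n^{-1/2})$.

For the second assertion, let $y\in X$ and let $\e$ be small. Put
$r=\lceil\log_2(1/\e)\rceil$ and choose $y'$ with $T^{rN}y'=y$. By
specification and compactness, some orbit follows $y',\dots,T^{2rN}y'$
within $\e_0$ once in every period of length $2rN+m(\e_0)$. Applying (H2)
$r$ times shows that it comes within $\e$ of $y$ in every period. So some
invariant measure gives mass at least $c/\log(1/\e)$ to the closed ball
$\overline B(y,\e)$.

Choose $\e_j\le e^{-j}$ and $5\e_j$-separated subsets of $X$ with
$M_j=\e_j^{-b+o(1)}$ points. Let $\mu_j$ be the average of the
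corresponding $M_j$ measures, and put $\mu=\sum_j\mu_j/(j(j+1))$. An orbit
segment of length $n=\lfloor M_j/2\rfloor$ stays at distance at least
$2\e_j$ from at least half of the $M_j$ points. Using the distance to this
segment as a test function, we get for every $x$
$$
 W(\Em_n(x),\mu)\ge\frac{c\,\e_j}{j^2\log(1/\e_j)}=n^{-1/b+o(1)} .
$$
This completes the proof. \qed

\subsection{Proof of Theorem \ref{sharp} (b)}

Let $X=\{0,1,*\}^{\mathbb N}$. Choose integers $n_j$ $(j\ge1)$ with
$R_{n_j}\le8^{-j}R^{(p)}_{n_j}$, such that the integers
$l_j=\lfloor\log_2R^{(p)}_{n_j}\rfloor$ are at least $2$ and strictly
increasing. Put $N_j=2^{l_j}$. Let $E_j$ be the $\ell_p$ space with basis
$\mathbf e_*$ and $\mathbf e_w$, $w\in\{0,1\}^{l_j}$.

By the Maurey--Pisier theorem \cite{MP}, an infinite dimensional space
whose types have supremum $p$ contains a $2$-isomorphic copy of each
$E_j$. This applies to all closed subspaces of $\BB$ of finite
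codimension. So Mazur's construction of basic sequences gives linear maps
$\iota_j:E_j\to\BB$ of norm at most $2$ such that
\begin{equation}\label{basic}
 \|u_j\|_p\le4\Big\|\sum_i\iota_iu_i\Big\|
\end{equation}
for all $j$ and all $u_i\in E_i$ with $\sum\|u_i\|_p<\infty$.

Define $\Phi_j:X\to E_j$ as follows, with $w$ ranging over
$\{0,1\}^{l_j}$:
$$
 \Phi_j(x)=\begin{cases}
 \mathbf e_w&\text{if $x$ begins with ${*}w{*}w{*}$},\\
 \mathbf e_w+\mathbf e_*&\text{if $x$ begins with ${*}w{*}$ but not with
 ${*}w{*}w{*}$},\\
 0&\text{otherwise}.\end{cases}
$$
Along an orbit, the times at which $\Phi_j\ne0$ are at least $l_j+1$
apart. Since $\Phi_j$ depends on $2l_j+3$ symbols, we have
$\|S_n\Phi_j(x)-S_n\Phi_j(y)\|\le12$ whenever $x$ and $y$ share their
first $n$ symbols. Hence $\Phi=\sum_j2^{-j}\iota_j\Phi_j$ is a Bowen
function.

Let $\mu_j$ be the average of the invariant measures of the $N_j$ periodic
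orbits $({*}w)^\infty$, $w\in\{0,1\}^{l_j}$, and put
$\mu=\sum_j2^{-j}\mu_j$. Then
$$
 \int\Phi_j\,d\mu=\frac{2^{-j}}{(l_j+1)N_j}\sum_w\mathbf e_w .
$$

Fix any $x\in X$ and let $n=n_j$. Call $w$ \emph{visited} if ${*}w{*}$
starts in $x$ at some time less than $n$. At the last such time, either
$\Phi_j$ has a component $\mathbf e_*$, or the time is at least
$n-l_j-1$. The second case occurs for at most one $w$. Thus, if at least
$N_j/2$ words are visited, the $\mathbf e_*$-coordinate of $S_n\Phi_j(x)$
is at least $N_j/2-1$. Otherwise, at least $N_j/2$ of its
$\mathbf e_w$-coordinates vanish. In both cases
$$
 \Big\|S_n\Phi_j(x)-n\int\Phi_j\,d\mu\Big\|_p\ge
 \min\Big(\frac{N_j}2-1,\ \frac{2^{-j}n\,(N_j/2)^{1/p}}{(l_j+1)N_j}\Big)
 \ge c\,2^{-j}R_n^{(p)} .
$$
By \eqref{basic},
$$
 \Big\|S_{n_j}\Phi(x)-n_j\int\Phi\,d\mu\Big\|
 \ge c\,4^{-j}R^{(p)}_{n_j}\ge c\,2^jR_{n_j}
$$
for all $j$ and all $x$. So no point has deviations $O(R_n)$. \qed

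\begin{thebibliography}{99}

\bibitem{Beck} J. Beck, \emph{Roth's estimate of the discrepancy of
integer sequences is nearly sharp}, Combinatorica 1 (1981), 319--325.

\bibitem{BF} J. Beck and T. Fiala, \emph{``Integer-making'' theorems},
Discrete Appl. Math. 3 (1981), 1--8.

\bibitem{Bowen73} R. Bowen, \emph{Topological entropy for noncompact
sets}, Trans. Amer. Math. Soc. 184 (1973), 125--136.

\bibitem{Bowen74} R. Bowen, \emph{Some systems with unique equilibrium
states}, Math. Systems Theory 8 (1974), 193--202.

\bibitem{Dudley} R. M. Dudley, \emph{The speed of mean Glivenko--Cantelli
convergence}, Ann. Math. Statist. 40 (1969), 40--50.

\bibitem{FFW} A.-H. Fan, D.-J. Feng and J. Wu, \emph{Recurrence, dimension
and entropy}, J. London Math. Soc. 64 (2001), 229--244.

\bibitem{FLP} A.-H. Fan, L.-M. Liao and J. Peyri\`ere, \emph{Generic
points in systems of specification and Banach valued Birkhoff ergodic
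average}, Discrete Contin. Dyn. Syst. 21 (2008), 1103--1128.

\bibitem{FS} A.-H. Fan and J. Schmeling, \emph{On fast Birkhoff
averaging}, Math. Proc. Cambridge Philos. Soc. 135 (2003), 443--467.

\bibitem{FG} N. Fournier and A. Guillin, \emph{On the rate of convergence
in Wasserstein distance of the empirical measure}, Probab. Theory Related
Fields 162 (2015), 707--738.

\bibitem{GG} P. C. Gilmore and R. E. Gomory, \emph{Sequencing a one
state-variable machine: a solvable case of the traveling salesman
problem}, Oper. Res. 12 (1964), 655--679.

\bibitem{GS} V. S. Grinberg and S. V. Sevast'yanov, \emph{Value of the
Steinitz constant}, Funct. Anal. Appl. 14 (1980), 125--126.

\bibitem{HTZ} X. Hou, X. Tian and Y. Zhang, \emph{Topological structures
on saturated sets, optimal orbits and equilibrium states},
arXiv:2012.09482.

\bibitem{HTWZ} Z. Huang, X. Tian, X. Wang and X. Zhao, \emph{Topological
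entropy of saturated sets for Lorenz attractors}, arXiv:2610.18148.

\bibitem{Katok} A. Katok, \emph{Lyapunov exponents, entropy and periodic
orbits for diffeomorphisms}, Publ. Math. IH\'ES 51 (1980), 137--173.

\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern
Theory of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem{Krengel} U. Krengel, \emph{On the speed of convergence in the
ergodic theorem}, Monatsh. Math. 86 (1978), 3--6.

\bibitem{LLST} C. Liang, G. Liao, W. Sun and X. Tian, \emph{Saturated sets
for nonuniformly hyperbolic systems}, arXiv:1110.6091.

\bibitem{Mat} J. Matou\v{s}ek, \emph{Geometric Discrepancy}, Springer,
1999.

\bibitem{MP} B. Maurey and G. Pisier, \emph{S\'eries de variables
al\'eatoires vectorielles ind\'ependantes et propri\'et\'es
g\'eom\'etriques des espaces de Banach}, Studia Math. 58 (1976), 45--90.

\bibitem{PS} C.-E. Pfister and W. G. Sullivan, \emph{On the topological
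entropy of saturated sets}, Ergodic Theory Dynam. Systems 27 (2007),
929--956.

\bibitem{Pil} S. Yu. Pilyugin, \emph{Shadowing in Dynamical Systems},
Lecture Notes in Math. 1706, Springer, 1999.

\bibitem{TV} F. Takens and E. Verbitskiy, \emph{On the variational
principle for the topological entropy of certain non-compact sets},
Ergodic Theory Dynam. Systems 23 (2003), 317--348.

\bibitem{ZC} C. Zhao and E. Chen, \emph{On the topological pressure of the
saturated set with non-uniform structure}, arXiv:1605.07845.

\end{thebibliography}

\end{document}
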